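# A Lower Bound on Energy Backscatter in a Finite Volume of Turbulent Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that the turbulent energy flux through a scale $r$, averaged at one instant over a volume of size $R$, points toward large scales is bounded from below. The flow is any statistically steady Leray solution of the Navier–Stokes equations with large-scale white-noise forcing, and $R$ is a fixed fraction of the box. If the absolute third moment of velocity differences is at most linear in the separation, the probability is at least $\exp[-C(R/r)^2\ln^2(R/r)]$, at every Reynolds number. The cost of backscatter therefore grows at most like an area, up to logarithms, and not like the number $(R/r)^3$ of eddies. With no scaling assumption, the negative tail of the flux is shown to be heavier than any exponential, which excludes a fluctuation relation for the instantaneous flux.

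## I. Introduction

A current in a driven system can briefly run against its mean direction, and fluctuation theorems describe how rarely it does so [1–3]. The turbulent cascade is a natural place to ask this question. Kolmogorov's four-fifths law [4] suggests measuring the flux through the scale $r$ in a region $B$ by

$$\Pi_{B,r}(t)=-\frac{5}{4r}\big\langle(\hat n\cdot\delta u(r\hat n))^3\big\rangle_{B,\Omega},\qquad \delta u(\xi)=u(x+\xi,t)-u(x,t).\tag{1}$$

The average is over $x\in B$ and over all directions $\hat n$. After smoothing in space and time, this quantity converges to the local inviscid dissipation as $r\to0$ [5–7], and error estimates for related fluxes are known [8]. Those results do not give the probability of backscatter, $\Pi_{B,r}<0$, at a single instant.

Bandi, Goldburg, Cressman and Pumir [9] measured that probability and found that it falls as the size $R$ of $B$ grows. Their simulation showed frequent reversals in a cube of one eighth the box side, and none in a cube of half the side. They asked how these observations relate to fluctuation theory. Vela-Martín and Jiménez [10] later found numerically that volume averaging strongly depletes inverse transfer. Yao, Zaki and Meneveau [11] observed a fluctuation relation for the flux divided by the local kinetic energy, but not for the flux itself, whose tails were wider than exponential. No estimate of the probability of backscatter in a steady turbulent state appears to have been derived from the equations of motion.

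There is an obvious guess. The region holds $(R/r)^3$ eddies of size $r$. If they contributed independently with exponential moments, or if a fluctuation relation held with a slope proportional to the volume, as in its local form [3], then

$$\mathbb P(\Pi_{B,r}<-\varepsilon)\le e^{-c(R/r)^3},\tag{2}$$

where $\varepsilon$ is the mean injected power. This work proves a lower bound that contradicts Eq. 2, with $(R/r)^2\ln^2(R/r)$ in place of $(R/r)^3$. It uses only the third-order structure function and is insensitive to intermittency.

The idea is to let the forcing drive an exact Euler flow that unmixes, and to show that the turbulence already present cannot cancel the resulting flux. Several ingredients are borrowed. The cubic cost of driving a fast flow by white noise is known from instanton theory [12]. The exact flow is a shear flow of DiPerna–Majda type [13], run in the sense of Orr's mechanism [14]. The comparison with a weak solution is the classical relative energy method [15]. The new point is that these can be combined in a fully turbulent state, uniformly in the viscosity.

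## II. Theoretical Method

The fluid fills a periodic cube of side $L$. All velocity fields are solenoidal and have zero mean. Angular brackets without a subscript denote the box average, $\|\cdot\|_q$ is the corresponding $L^q$ norm, and $\|\cdot\|=\|\cdot\|_2$. With $\mathcal P$ the projection on solenoidal fields, the equation of motion is

$$du+\mathcal P(u\cdot\nabla u)\,dt=\nu\nabla^2u\,dt+dW,\qquad W=\sum_m\sigma_m\chi_m(t)e_m(x).\tag{3}$$

The sum is finite, the $\chi_m$ are independent Brownian motions, and the $e_m$ are orthonormal trigonometric polynomials. The injected power is $\varepsilon=\frac12\sum\sigma_m^2$, and $\eta=(\nu^3/\varepsilon)^{1/4}$. The only requirement is that the two modes

$$e_1=\sqrt2\,\big(\sin(2\pi x_2/L),0,0\big),\qquad e_2=\sqrt2\,\big(0,0,\sin(2\pi x_1/L)\big)$$

be forced. Constants $C,c>0$ depend only on the shape of the forcing, meaning the $e_m$ in units of $L$ and the ratios $\sigma_m^2/\varepsilon$, and on the exponent $p$ below.

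Neither smoothness nor uniqueness of solutions is assumed. Given a continuous path $W$ with $W(0)=0$, a *Leray solution* is a weakly continuous weak solution $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ that obeys the energy inequality for $u-W$:

$$\tfrac12\|u-W\|^2(t)+\nu\!\int_0^t\!\langle\nabla u:\nabla(u-W)\rangle\le\tfrac12\|u(0)\|^2-\int_0^t\!\langle u\cdot(u\cdot\nabla W)\rangle.\tag{4}$$

A *steady state* is a random pair $(u,W)$ that is almost surely a Leray solution, with $u(0)$ independent of $W$ and the law of $u(t)$ independent of $t$. Such states arise as limits of stationary Galerkin approximations. See [16], and [17] for pathwise energy inequalities.

The box is divided into $N^3$ cubes of side $R=L/N$, with $N\ge1$. One of them, $B$, is chosen at random; for a homogeneous state any fixed cube will do. The quantity of interest is

$$P_R(a)=\mathbb P(\Pi_{B,r}<-a).$$

The roughness of the flow enters through one number. For $2<p\le3$, let $K\ge1$ satisfy

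$$\mathbb E\big[1_{\Omega_0}\langle|\delta u(\xi)|^p\rangle\big]\le K(\varepsilon L)^{p/3}(|\xi|/L)^{p-2}\quad\text{for all }\xi.\tag{5}$$

Here the increments are taken at $t=0$, and $\Omega_0$ is any event of probability at least $1/2$ determined by $u(0)$. The main case is $p=3$ with $\Omega_0$ the sure event, where Eq. 5 reads $\mathbb E\langle|\delta u|^3\rangle\le K\varepsilon|\xi|$.

Every steady state has a finite $K$. Indeed $u(0)\in H^1$ almost surely, and interpolation between $L^2$ and $L^6$ gives $\|\delta u\|_p^p\le C|\xi|^{3-p/2}\|\nabla u\|^p$ in units of the box. One may take for $\Omega_0$ the event that $\|\nabla u(0)\|$ does not exceed its median.

## III. Results and Discussion

**Theorem 1.** *Let a steady state satisfy Eq. 5. For $\eta\le r\le L/8$, $R\ge r$ and $\lambda\ge1$,*

$$P_R(\lambda\varepsilon)\ge\exp\Big\{-C\Big[K^{3/p}\Big(\frac Lr\Big)^{6/p}\ln^{3-3/p}\Big(\frac Lr\Big)+\lambda\Big(\frac Lr\Big)^2\Big]\Big\}.$$

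*In particular, for $p=3$,*

$$P_R(\lambda\varepsilon)\ge\exp\Big\{-C\Big(\frac Lr\Big)^2\Big[K\ln^2\Big(\frac Lr\Big)+\lambda\Big]\Big\}.\tag{6}$$

*The constant $C$ does not depend on the viscosity or on the steady state.*

To read this as a dependence on volume, hold $r$, $\varepsilon$, $\nu$ and $R/L$ fixed and enlarge the apparatus. The Reynolds number then diverges. If $K$ stays bounded, $-\ln P_R$ is at most of order $(R/r)^2\ln^2(R/r)$, and Eq. 2 fails for every $c>0$. It still fails if $K$ grows like any power of $L/r$ smaller than the first.

Boundedness of $K$ at $p=3$ is the usual companion of the four-fifths law [18], but it is not known to follow from Eq. 3. Much less is enough to defeat Eq. 2. Suppose only that the mean square $H^\sigma$ norm is bounded, in units of $L$ and $\varepsilon$, for some $0<\sigma\le5/6$. Markov's inequality and the embedding $H^\sigma\subset B^{2\sigma/5}_{p,\infty}$ give Eq. 5 with $1/p=1/2-\sigma/5$. Table I lists the resulting exponents.

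*Table I. Exponent $\gamma$ in the bound $-\ln P_R\lesssim(L/r)^\gamma$, logarithms omitted.*

| Information uniform in the Reynolds number | $\gamma$ |
|---|---|
| Absolute third moment at most linear in the separation | $2$ |
| Energy spectrum at most $k^{-5/3}$ | any $\gamma>13/5$ |
| Mean square $H^\sigma$ norm bounded | $3-6\sigma/5$ |

The exponent 2 has a simple origin. A box-scale flow with strain rate $s$ can carry a flux of order $-r^2s^3$ through the scale $r$. This rivals $\varepsilon$ when $1/s$ is the eddy turnover time $\tau_r=\varepsilon^{-1/3}r^{2/3}$. Driving such a flow in a time $1/s$ costs an action $(sL)^3/(\varepsilon L)=(L/r)^2$. The flux thus reverses collectively, and no coincidence among the small eddies is needed.

The bound also has a consequence for planar measurements like those of [9]. Averaging a planar estimate over the position and orientation of its window gives the flux of the whole box. By Jensen's inequality, the mean amount by which a randomly placed and oriented planar estimate falls below $-\lambda\varepsilon$ is at least $\lambda\varepsilon P_L(2\lambda\varepsilon)$.

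The second result needs no assumption on structure functions.

**Theorem 2.** *For every steady state, every $r\le L/8$ and every $R=L/N$, there is $a_0$ such that*

$$P_R(a)\ge\exp\Big\{-C\Big(\frac Lr\Big)^2\frac{a/\varepsilon}{\sqrt{\ln(a/\varepsilon)}}\Big\}\qquad(a\ge a_0).$$

*Hence $\mathbb E\,e^{-\beta\Pi_{B,r}}=\infty$ for every $\beta>0$.*

If the pdf $f$ of the flux obeyed $f(a)/f(-a)=e^{\beta a}$ for all $a$, this expectation would equal one. No such relation can hold, whatever slope $\beta>0$ is assigned to the given $R$, $r$ and $\nu$. This answers the question of [9] in the negative for the instantaneous flux, and it is consistent with the wide tails seen in [11]. It says nothing about long-time averages or about the normalized flux of [11].

The last result shows that the exponent 2 is exact for reversals produced by the forcing alone.

**Theorem 3.** *Let a Leray solution start from rest, and let $\eta\le r\le L/8$. The probability $Q$ that the flux of the whole box lies below $-\varepsilon$ for a positive fraction of the interval $[0,\tau_r]$ satisfies*

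$$e^{-C(L/r)^2}\le Q\le Ce^{-c(L/r)^2}.$$

## IV. Derivations

Units are chosen so that $L=2\pi$ and $\varepsilon=1$. Then $r<1$, and $r\ge\eta$ means $\nu\le r^{4/3}$. All norms are equivalent on the span of the $e_m$. The flux of the whole box is written $\Pi_r(u)$. It is the mean of the $N^3$ cell fluxes, so at least one cell has a flux no larger, and

$$P_R(a)\ge N^{-3}P_L(a).\tag{7}$$

### A. The flux as a filtered transfer

Define

$$\varphi_r(\xi)=\frac{15}{8\pi r^3}\Big(1-\frac{|\xi|^2}{r^2}\Big)_+,\qquad \bar u=\varphi_r*u.$$

The Fourier transform of $\varphi_r$ is $15j_2(\kappa)/\kappa^2$ with $\kappa=r|k|$, where $j_l$ denotes a spherical Bessel function. The following form of the Kármán–Howarth relation holds without isotropy:

$$\Pi_r(u)=-\langle u\cdot(u\cdot\nabla\bar u)\rangle.\tag{8}$$

To see this, expand the cube in Eq. 1. Translation invariance and the symmetry $\hat n\to-\hat n$ reduce its average to $6\langle u_i(x)u_j(x)\,\hat n_i\hat n_j\hat n_l\,u_l(x+r\hat n)\rangle$. For a mode $\hat ue^{ik\cdot x}$ with $k\cdot\hat u=0$, differentiating $j_0(r|k|)$ three times gives

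$$\langle\hat n_i\hat n_j\hat n_le^{irk\cdot\hat n}\rangle_\Omega\,\hat u_l=ir(k_i\hat u_j+k_j\hat u_i)\,j_2(\kappa)/\kappa^2.$$

The third moment is therefore $\frac45r\langle u_iu_j\partial_j\bar u_i\rangle$, which is Eq. 8. Since $\|\nabla\varphi_r\|_{L^2}=Cr^{-5/2}$, it follows that

$$|\Pi_r(u)|\le Cr^{-5/2}\|u\|^3.\tag{9}$$

### B. A flow that unmixes

Fix smooth functions $\Theta_*,\Phi_*$ on $[0,3]$. Require that $\Theta_*(0)=0$, that $\Theta_*=1$ on $[1,3]$, that $\Phi_*=0$ on $[0,1]$, and that $\Phi_*(s)=3-s$ on $[2,3]$. For $M\ge1$ put $T=3M$, $\Theta(t)=\Theta_*(t/M)$ and $\Phi(t)=M\Phi_*(t/M)$. Define

$$V=\big(\Phi'\sin x_2,\;0,\;\Theta\sin(x_1-\Phi\sin x_2)\big),\qquad H=\big(\Phi'\sin x_2,\;0,\;\Theta\sin x_1\big).$$

Because $\Phi=0$ wherever $\Theta'\ne0$, direct substitution gives $\partial_tV+V\cdot\nabla V=\partial_tH$. The path $H$ lies in the span of $e_1$ and $e_2$, and

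$$V(0)=H(0)=0,\qquad\|\nabla V\|_\infty\le CM,\qquad\int_0^T\|\partial_tH\|^2dt\le C/M.\tag{10}$$

The shear first winds up the third velocity component and then unwinds it. On the final interval $I=[T-1,T]$ one has $\Theta=1$ and $\Phi=T-t$. There the force vanishes and $\|\nabla V\|_\infty\le C$, whatever the value of $M$.

By Eq. 8, $\Pi_r(V)=-\frac{d}{dt}\frac12\langle V\cdot\bar V\rangle$ on $I$, and only $V_3$ changes. With $q=\sin(x_2+\xi_2)-\sin x_2$,

$$\langle V_3(x)V_3(x+\xi)\rangle=\tfrac12\cos\xi_1\,\langle\cos\Phi q\rangle.$$

For $|\xi|\le1$ one has $\cos\xi_1\ge1/2$, $1-\cos q\ge q^2/3$ and $\langle q^2\rangle=1-\cos\xi_2\ge\xi_2^2/3$. Also $\int\varphi_r\xi_2^2\,d\xi=r^2/7$. Hence

$$\int_I\Pi_r(V)\,dt=-\frac14\int\varphi_r(\xi)\cos\xi_1\,\langle1-\cos q\rangle\,d\xi\le-\frac{r^2}{504}.\tag{11}$$

### C. The reversal survives a rough perturbation

**Lemma 1.** *There are constants $\alpha\in(0,1)$ and $C_0$ with the following property. Let $v$ be a smooth solution of*

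$$\partial_tv+\mathcal P(v\cdot\nabla v)=\partial_tH\quad\text{on }[0,T],\qquad\|\nabla(v-V)\|_\infty\le\alpha.\tag{12}$$

*Let $u$ be a Leray solution with viscosity $\mu$ and forcing path $W=H+Z$. Suppose that $r\le1$ and*

$$d:=e^{C_0M^2}\Big(\|u(0)-v(0)\|+\sup_{[0,T]}\|Z\|+\sqrt\mu\Big)\le\alpha r.$$

*Then, with $c_1=1/1200$, one has $\int_I\Pi_r(u)\,dt\le-2c_1r^2$. Moreover $\Pi_r(u)<-c_1r^2$ on a subset of $I$ of measure at least $cr^{9/2}$.*

*Proof.* Put $U=v+Z$, $w=u-U$ and $z=\sup\|Z\|\le1$. Since $w=(u-W)-(v-H)$,

$$\partial_tw+\mathcal P(w\cdot\nabla w+U\cdot\nabla w+w\cdot\nabla U)+g=\mu\nabla^2u,\tag{13}$$

where $g=\mathcal P(U\cdot\nabla U-v\cdot\nabla v)$. On $[0,T]$ one has $\|\nabla U\|_\infty\le CM$ and $\|g\|\le CMz$. On $I$ both bounds hold without the factor $M$.

Expand $\frac12\|w\|^2$. Use Eq. 4 for $\|u-W\|^2$, and the weak equation tested with the smooth field $v-H$ for the cross term. The result is

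$$\tfrac12\|w(t)\|^2+\mu\int_0^t\langle\nabla u:\nabla w\rangle\le\tfrac12\|w(0)\|^2-\int_0^t\langle w\cdot(w\cdot\nabla U+g)\rangle.\tag{14}$$

Now $2\langle\nabla u:\nabla w\rangle\ge\|\nabla w\|^2-\|\nabla U\|^2$. Gronwall's inequality over the time $3M$ gives, for $C_0$ large enough and independent of $\alpha$,

$$\sup_{[0,T]}\|w\|^2+\mu\int_0^T\|\nabla w\|^2\le e^{CM^2}\big(\|w(0)\|^2+z^2+\mu\big)\le d^2.\tag{15}$$

On $I$ the increments of $U$ and $V$ over a distance $r$ are at most $Cr$. Those of $U-V$ are at most $C(\alpha+z)r$. Expanding the cube in Eq. 1 therefore gives

$$|\Pi_r(u)-\Pi_r(V)-\Pi_r(w)|\le C\big[(\alpha+z)r^2+rd+d^2\big]\le C\alpha r^2.\tag{16}$$

The remaining term $\Pi_r(w)$ is cubic in the rough field, and only its time integral can be controlled well enough. Pair Eq. 13 with $\bar w$. This is legitimate because $\partial_tw\in L^2_tH^{-2}_x$ and the filter gains three derivatives. By Eq. 8,

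$$\Pi_r(w)=-\frac{d}{dt}\tfrac12\langle w\cdot\bar w\rangle-\langle\bar w\cdot(U\cdot\nabla w)\rangle-\langle\bar w\cdot(w\cdot\nabla U+g)\rangle-\mu\langle\nabla u:\nabla\bar w\rangle.$$

Integration by parts and the symmetry $\xi\to-\xi$ give

$$\langle\bar w\cdot(U\cdot\nabla w)\rangle=-\frac12\int\nabla\varphi_r(\xi)\cdot\big\langle\delta U(\xi)\;w(x)\cdot w(x+\xi)\big\rangle\,d\xi.$$

Since $\int|\xi||\nabla\varphi_r|\,d\xi=3$, this is at most $\frac32\|\nabla U\|_\infty\|w\|^2$ in absolute value. The filter is a contraction on $L^2$, so by Eq. 15 each of the other three terms has an integral over $I$ bounded by $Cd^2$. Thus

$$\Big|\int_I\Pi_r(w)\,dt\Big|\le Cd^2\le C\alpha r^2.$$

Together with Eqs. 11 and 16 this gives $\int_I\Pi_r(u)\,dt\le-r^2/504+C\alpha r^2$. The first claim follows for small $\alpha$.

Finally, $\|u\|\le C$ on $I$, so Eq. 9 gives $|\Pi_r(u)|\le Cr^{-5/2}$. If $\Pi_r(u)<-c_1r^2$ on a set of measure $m$, then $-2c_1r^2\ge-c_1r^2-Cr^{-5/2}m$. Hence $m\ge cr^{9/2}$. ∎

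### D. Separating the intense eddies

In Theorem 1 the flow $v$ must start within a distance of order $r$ from the rescaled turbulent field. Simply smoothing that field would retain its largest gradients, which are intermittent. Instead, the intense part of each octave is assigned to the remainder $w$, where only its energy counts. This is the thresholding argument of real interpolation theory [19].

Let $\Lambda_j$, $j\ge0$, be smooth Littlewood–Paley projections onto $2^{j-1}\le|k|\le2^{j+1}$, and put $\Lambda_{-1}=0$. Both $\Lambda_j$ and $\mathcal P\Lambda_j$ are convolutions with rescalings of Schwartz functions of zero integral. Define

$$\|b\|_*=\sum_j2^j\|\Lambda_jb\|_\infty,\qquad\text{so that}\qquad\|\nabla b\|_\infty\le C\|b\|_*.$$

**Lemma 2.** *Assume Eq. 5. For any $s>0$ and integer $J\ge1$ one can write $u(0)=b_0+w_0$, where $b_0$ is a solenoidal trigonometric polynomial, $\|b_0\|_*\le s$, and*

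$$\mathbb E\big[1_{\Omega_0}\|w_0\|^2\big]\le C\big(KJ^{p-1}s^{2-p}+K^{2/p}\,2^{-2J(p-2)/p}\big).$$

*Proof.* Let $u_j=\Lambda_ju(0)$. The kernel has zero integral, so $u_j$ is a weighted average of increments. Jensen's inequality and Eq. 5 give

$$\mathbb E\big[1_{\Omega_0}\|u_j\|_p^p\big]\le CK\,2^{-j(p-2)}.\tag{17}$$

Put $\theta_j=cs2^{-j}/J$. Let $h_j=u_j$ where $|u_j|\le\theta_j$, and $h_j=0$ elsewhere. With $S_j=\mathcal P(\Lambda_{j-1}+\Lambda_j+\Lambda_{j+1})$, define $b_0=\sum_{j<J}S_jh_j$. Then $\|b_0\|_*\le C\sum_{j<J}2^j\theta_j\le s$ if $c$ is small.

Since $S_ju_j=u_j$, and each wave vector meets a bounded number of the bands,

$$\|w_0\|^2\le C\sum_{j<J}\|u_j-h_j\|^2+C\sum_{j\ge J}\|u_j\|^2.$$

In the first sum use $\|u_j-h_j\|^2\le\theta_j^{2-p}\|u_j\|_p^p$. By Eq. 17 each term has mean at most $CK(s/J)^{2-p}$ on $\Omega_0$. In the second sum use Hölder's inequality and Eq. 17, and add the geometric series. ∎

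The next lemma is a stability form of the known local theory of the Euler equations in this norm [20].

**Lemma 3.** *Let $M=1$. There is $\alpha_1>0$ such that every smooth $b_0$ with $\|b_0\|_*\le\alpha_1$ is the initial value of a smooth solution $v$ of Eq. 12.*

*Proof.* The difference $b=v-V$ obeys $\partial_tb+\mathcal P(v\cdot\nabla b+b\cdot\nabla V)=0$. Fix $j$ and write $b_j=\Lambda_jb$ and $Q_j=\mathcal P\Lambda_j$. For any field $f$ let $f^-=\sum_{i<j-4}\Lambda_if$ and $f^+=f-f^-$. Then

$$(\partial_t+v^-\!\cdot\nabla)b_j=[v^-\!\cdot\nabla,Q_j]b-Q_j(v^+\!\cdot\nabla b^-)-Q_j\nabla\!\cdot(v^+\otimes b^+)-Q_j(b^-\!\cdot\nabla V^+)-Q_j(b^+\!\cdot\nabla V).$$

Here $Q_j(b^-\cdot\nabla V^-)=0$ has been used. The terms on the right are bounded in the supremum norm as follows.

- Only the $b_i$ with $|i-j|\le2$ enter the commutator. The kernel of $Q_j$ has first absolute moment $C2^{-j}$, so the commutator is at most $C\|v\|_*\sum_{|i-j|\le2}\|b_i\|_\infty$.
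- The second and third terms are at most $C\|v^+\|_\infty\|b\|_*$.
- The fourth is at most $C2^{-2j}\|b\|_*$, because $V$ is smooth.
- The fifth is at most $C\|b^+\|_\infty$.

Integrate along the trajectories of $v^-$, multiply by $2^j$, and sum over $j$. Since $\sum_j2^j\|f^+\|_\infty\le C\|f\|_*$,

$$\|b(t)\|_*\le\|b_0\|_*+C\int_0^t(1+\|b\|_*)\|b\|_*\,dt'.$$

For small $\alpha_1$ this gives $\|b\|_*\le e^{6C}\alpha_1$, and hence $\|\nabla b\|_\infty\le\alpha$, as long as $t\le3$ and $v$ is smooth. A smooth Euler solution with a smooth force continues while $\int\|\nabla v\|_\infty dt$ is finite [21]. It therefore exists on all of $[0,3]$. ∎

### E. The probability of driving the reversal

For $A>0$, the field $u_A(t)=A^{-1}u(t/A)$ is a Leray solution with viscosity $\nu/A$ and forcing path $W_A(t)=A^{-1}W(t/A)$. Its flux is $A^{-3}$ times that of $u$. The path $W_A$ is a Wiener process with amplitudes $\sigma_mA^{-3/2}$.

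Put $\zeta=\frac13\alpha re^{-C_0M^2}$ and suppose that

$$\nu/A\le\zeta^2,\qquad A^3\zeta^2\ge12M.\tag{18}$$

Doob's inequality gives $\mathbb P(\sup_{[0,T]}\|W_A\|>\zeta)\le6M/(A^3\zeta^2)\le1/2$. By the Cameron–Martin formula and Jensen's inequality, translating a symmetric set of paths by $H$ lowers its probability by at most the factor $\exp[-\frac12A^3\sum_m\sigma_m^{-2}\int\langle\partial_tH\cdot e_m\rangle^2dt]$. With Eq. 10,

$$\mathbb P\Big(\sup_{[0,T]}\|W_A-H\|\le\zeta\Big)\ge\tfrac12e^{-CA^3/M}.\tag{19}$$

Suppose also that, on an event of probability at least $1/4$ determined by $u(0)$, there is a solution $v$ of Eq. 12 with

$$\|u(0)/A-v(0)\|\le\zeta.\tag{20}$$

This event is independent of the one in Eq. 19, and on their intersection Lemma 1 applies to $u_A$. By stationarity, $P_L(c_1r^2A^3)$ equals the expected measure of the set of $t\in I$ at which $\Pi_r(u_A)<-c_1r^2$. With Eq. 7,

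$$P_R(c_1r^2A^3)\ge cN^{-3}r^{9/2}e^{-CA^3/M}.\tag{21}$$

*Proof of Theorem 1.* Take $M=1$, so that $\zeta$ is a fixed multiple of $r$. Choose

$$J=\Big\lceil\frac{p}{p-2}\log_2\frac1r\Big\rceil,\qquad A^3=C_1\Big[\Big(\frac{KJ^{p-1}}{r^2}\Big)^{3/p}+\frac{\lambda}{r^2}\Big].$$

For large $C_1$, Eq. 18 holds because $\nu\le r^{4/3}$, and $c_1r^2A^3\ge\lambda$. Apply Lemma 2 with $s=\alpha_1A$. It gives

$$A^{-2}\,\mathbb E\big[1_{\Omega_0}\|w_0\|^2\big]\le C\big(KJ^{p-1}A^{-p}+K^{2/p}r^2A^{-2}\big)\le\zeta^2/4,$$

again for large $C_1$. By Markov's inequality, $\|w_0\|/A\le\zeta$ with probability at least $1/4$. Lemma 3 supplies $v$ with $v(0)=b_0/A$, so Eq. 20 holds.

Equation 21 now gives the theorem. Indeed $J\le C\ln(L/r)$, and since $N\le L/r$ the prefactor is absorbed into the exponent. ∎

The hypothesis of Lemma 1 only weakens as $r$ grows. On the same event, therefore, the flux of the box averaged over the final time interval is negative at every separation between $r$ and $L/2\pi$.

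*Proof of Theorem 2.* Define $A$ by $a=c_1r^2A^3$, and take $v=V$ and $M=[\ln A/(4C_0)]^{1/2}$. Then $\zeta=\frac13\alpha rA^{-1/4}$. For large $A$ one has $M\ge1$ and Eq. 18 holds. Since $A\zeta\to\infty$, Eq. 20 also holds with probability at least $1/4$.

Equation 21 and $\ln A\ge\frac13\ln a$ give the stated bound, with the prefactor absorbed for large $a$. Finally, $\mathbb E\,e^{-\beta\Pi_{B,r}}\ge e^{\beta a}P_R(a)$, which diverges as $a\to\infty$. ∎

*Proof of Theorem 3.* For the lower bound take $M=1$, $v=V$ and $A^3=C_1/r^2$. For large $C_1$, Eq. 18 holds, $c_1r^2A^3\ge1$ and $3/A\le\tau_r$. Lemma 1 and Eq. 19 give the claim.

For the upper bound, suppose that $\|W\|\le\kappa_0/\tau_r$ on $[0,\tau_r]$, with $\kappa_0$ a small constant. For the smooth solution starting from rest, the standard $H^3$ estimate for $y=u-W$ is

$$\frac{d}{dt}\|y\|_{H^3}\le C(\|y\|_{H^3}+\|W\|)^2+C\nu\|W\|.$$

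Since $\nu\tau_r\le1$, this solution exists up to $\tau_r$ and obeys $\|\nabla u\|_\infty\le C\kappa_0/\tau_r$. The computation leading to Eq. 14, with this solution as the comparison flow, shows that every Leray solution coincides with it. Equation 1 then gives $|\Pi_r|\le C\kappa_0^3r^2/\tau_r^3=C\kappa_0^3<1$.

Hence $Q\le\mathbb P(\sup_{[0,\tau_r]}\|W\|>\kappa_0/\tau_r)$. By the reflection principle this is at most $Ce^{-c/\tau_r^3}=Ce^{-c/r^2}$. ∎

## V. Summary

Measurements had shown that backscatter becomes rarer as the averaging volume grows. The present analysis limits how fast this can happen in Navier–Stokes turbulence stirred by large-scale white noise. Reversals have positive probability in every subvolume and in the whole box. When the absolute third moment scales linearly, their probability is at least $\exp[-C(L/r)^2\ln^2(L/r)]$, independently of viscosity and intermittency. Any uniform Sobolev regularity already excludes a law extensive in the number of eddies. The instantaneous flux has no negative exponential moment, and so obeys no exact fluctuation relation.

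In the steady state these are lower bounds only. The exponent 2 is proved exact for a start from rest, but developed turbulence may reverse its flux in cheaper ways. The bound is informative when $R$ is a fixed fraction of the forcing scale, and it does not describe the frequent reversals at $R\sim r$. An upper bound in the steady state, and a bound depending only on $R/r$ deep inside the inertial range, remain open.
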